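\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\mm}{\vec{\mathrm{m}}}
\newcommand{\m}{\vec m}
\newcommand{\n}{\vec n}
\renewcommand{\b}{\vec b}
\newcommand{\w}{\vec w}
\newcommand{\vA}{\vec A}
\newcommand{\vB}{\vec B}
\newcommand{\vM}{\vec M}
\newcommand{\vN}{\vec N}
\newcommand{\vP}{\vec P}
\newcommand{\vQ}{\vec Q}
\newcommand{\vZ}{\vec Z}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the asymptotics of self-similar solutions\\
of the one-dimensional Landau--Lifshitz--Gilbert equation}
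\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guti\'errez and de Laire described the forward self-similar solutions of the
one-dimensional Landau--Lifshitz--Gilbert equation and found the asymptotics of
their profiles, with remainders that are uniform in the damping. We give a
short and elementary proof of their theorem. An explicit rotation turns the
Serret--Frenet system of the profile into another Serret--Frenet system, whose
curvature is integrable and whose torsion is exactly the derivative of the
asymptotic phase. One integration by parts then gives the result for all values
of the damping at once.

As complements, we sharpen the known estimates for the limiting vectors and
prove two conjectures from the same paper. In particular, the initial datum has
a jump whenever the equation is not the harmonic map heat flow.
\end{abstract}

\tableofcontents

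\section{Introduction and statement of results}

The magnetization $\mm:\R\times(0,\infty)\to\S^2$ of an isotropic ferromagnetic
chain is modelled by the Landau--Lifshitz--Gilbert equation
\begin{equation}\label{LLG}\tag{LLG}
\partial_t\mm=\beta\,\mm\times\mm_{ss}-\alpha\,\mm\times(\mm\times\mm_{ss}),
\qquad \alpha\in[0,1],\quad \beta=\sqrt{1-\alpha^2}.
\end{equation}
The damping $\alpha$ interpolates between the Schr\"odinger map equation
($\alpha=0$) and the harmonic map heat flow ($\alpha=1$).

This note is about solutions that depend only on $s/\sqrt t$. For $\alpha=0$
they were analysed by Guti\'errez, Rivas and Vega \cite{GRV}, and for general
$\alpha$ by Guti\'errez and de Laire \cite{GdL}. Their stability and
multiplicity are studied in \cite{GdL2}, and \cite{dL} is a survey. To describe
them, fix $c_0>0$, set
\begin{equation}\label{ctau}
c(s)=c_0e^{-\alpha s^2/4},\qquad \tau(s)=\frac{\beta s}{2},
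\end{equation}
and let $(\m,\n,\b)$ solve the Serret--Frenet system
\begin{equation}\label{SF}
\m'=c\,\n,\qquad \n'=-c\,\m+\tau\,\b,\qquad \b'=-\tau\,\n,
\end{equation}
with $(\m,\n,\b)(0)$ equal to the canonical basis
$(\vec e_1,\vec e_2,\vec e_3)$ of $\R^3$. We display the dependence on
$(c_0,\alpha)$ only when it is needed.

Our purpose is to give a simple proof of the main result of \cite{GdL}, which
consists of the next two theorems. The first describes the solution.

\begin{thm}[{\cite[Theorem 1.1]{GdL}}]\label{thm-sol}
Let $\alpha\in[0,1]$, $c_0>0$ and $\mm(s,t)=\m(s/\sqrt t)$.
\begin{enumerate}[label=(\roman*)]
\item $\mm$ is a smooth $\S^2$-valued solution of \eqref{LLG} on
$\R\times(0,\infty)$.
\item There are unit vectors $\vA^+=(A_1^+,A_2^+,A_3^+)$ and
$\vA^-=(A_1^+,-A_2^+,-A_3^+)$ such that $\mm(s,t)\to\vA^\pm$ as $t\to0^+$,
whenever $\pm s>0$.
\item If $1<p<\infty$, or if $p=1$ and $\alpha>0$, then for every $t>0$
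\[
\big\|\mm(\cdot,t)-\vA^+\chi_{(0,\infty)}-\vA^-\chi_{(-\infty,0)}\big\|_{L^p(\R)}
\le C(c_0,\alpha,p)\,t^{\frac1{2p}}.
\]
\end{enumerate}
\end{thm}

The second theorem describes the profile, and it contains the difficulty.
Throughout the paper, $O(f)$ stands for a quantity bounded by $C|f(s)|$ for all
$s\ge1$, where $C$ depends only on an upper bound for $c_0$. In particular,
\emph{$C$ does not depend on $\alpha\in[0,1]$}.

\begin{thm}[Asymptotics, {\cite[Theorem 1.2]{GdL}}]\label{thm-asym}
Let $\alpha\in[0,1]$, $c_0>0$ and $s_0=4\sqrt{8+c_0^2}$.
\begin{enumerate}[label=(\roman*)]
\item The components $m_1,n_2,n_3,b_2,b_3$ are even, and $m_2,m_3,n_1,b_1$ are
odd.
\item There are $\vA^+\in\S^2$ and $a_1,a_2,a_3\in[0,2\pi)$ such that, with
\[
B_j^+=\sqrt{1-(A_j^+)^2},\qquad
\phi_j(s)=a_j+\beta\int_{s_0^2/4}^{s^2/4}
\sqrt{1+c_0^2\frac{e^{-2\alpha\sigma}}{\sigma}}\,d\sigma,
\]
we have, for all $s\ge1$ and with products and functions of vectors taken
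componentwise,
\begin{align}
\m(s)={}&\vA^+-\frac{2c_0}{s}e^{-\alpha s^2/4}\,\vB^+
 \big(\alpha\sin\vec\phi(s)+\beta\cos\vec\phi(s)\big)\notag\\
 &-\frac{2c_0^2}{s^2}e^{-\alpha s^2/2}\vA^+
 +O\Big(\frac{e^{-\alpha s^2/4}}{s^3}\Big),\label{as-m}\\
\n(s)={}&\vB^+\sin\vec\phi(s)+\frac{2\alpha c_0}{s}e^{-\alpha s^2/4}\vA^+
 +O\Big(\frac{e^{-\alpha s^2/4}}{s^2}\Big),\label{as-n}\\
\b(s)={}&\vB^+\cos\vec\phi(s)+\frac{2\beta c_0}{s}e^{-\alpha s^2/4}\vA^+
 +O\Big(\frac{e^{-\alpha s^2/4}}{s^2}\Big).\label{as-b}
\end{align}
\item The vectors $\vA^+$, $\vB^+\sin\vec a$, $\vB^+\cos\vec a$ are
orthonormal. They depend continuously on $(c_0,\alpha)$, and so do $\vB^+$ and,
for each fixed $s$, the three remainders.
\end{enumerate}
\end{thm}

Two comments on the statement may help in comparing it with the original.
\begin{enumerate}[label=(\alph*)]
\item In \cite{GdL} the expansions are stated for $s\ge s_0$. Here $s_0$ serves
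only to normalize the phase in the same way.
\item The uniformity of the remainders, their continuity in $\alpha$ and the
orthogonality relations appear in \cite{GdL} as remarks following the theorem.
We have made them part of the statement.
\end{enumerate}

The remaining results of \cite{GdL} concern the dependence of
$\vA^+=\vA^+_{c_0,\alpha}$ on the parameters. They are not needed for the two
theorems above, but they also have short proofs, which give stronger statements.

\begin{thm}\label{thm-c0}
For $\alpha\in(0,1]$ and $c_0>0$,
\[
\Big|\vA^+_{c_0,\alpha}-\Big(1,\ c_0\sqrt{\tfrac{\pi(1+\alpha)}2},\
c_0\sqrt{\tfrac{\pi(1-\alpha)}2}\Big)\Big|\le\frac{\pi c_0^2}{2\alpha}.
\]
\end{thm}

This implies the three inequalities of \cite[Theorem 1.3]{GdL}, each of which
has a larger right-hand side.

\begin{thm}\label{thm-alpha}
For fixed $c_0>0$, the vector $\vA^+_{c_0,\alpha}$ is a Lipschitz function of
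$\arccos\alpha\in[0,\pi/2]$. In particular, for all $\alpha\in[0,1]$,
\[
|\vA^+_{c_0,\alpha}-\vA^+_{c_0,0}|\le C(c_0)\,\alpha,\qquad
|\vA^+_{c_0,\alpha}-\vA^+_{c_0,1}|\le C(c_0)\sqrt{1-\alpha}.
\]
\end{thm}

Near $\alpha=0$, the rate obtained in \cite[Theorem 1.4]{GdL} is
$\sqrt\alpha\,|\ln\alpha|$, and the rate $\alpha|\ln\alpha|$ is conjectured in
\cite[Section 5]{GdL}.

\begin{prop}\label{prop-jump}
If $\alpha\in[0,1)$ and $c_0>0$, then $A_3^+>0$. Hence $\vA^+\ne\vA^-$.
\end{prop}

The conclusion $\vA^+\neq\vA^-$ is proved for some ranges of the parameters in
\cite[Proposition 1.5]{GdL}, and conjectured in general in
\cite[Remark 1.6]{GdL}.

We now compare the methods. The proof of Theorem~\ref{thm-asym} in \cite{GdL},
the only one we know that covers $0<\alpha<1$, passes through a Riccati equation
to a complex second order equation. It then studies a system for quadratic
expressions in the solutions, by means of a bootstrap, a diagonalization and
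estimates for oscillatory integrals. The ranges $\alpha\le1/2$ and
$1/2\le\alpha<1$ are treated separately, and $\alpha=1$ is reached by a limiting
argument. Here we stay with the frame and tilt $\m$ towards $\alpha\n+\beta\b$
by the angle $\arctan(2c/s)$. The tilted frame again solves a Serret--Frenet
system (Lemma~\ref{lem-tilt}). Its torsion is $\phi_j'$, and its curvature is so
small that one integration by parts reaches the required precision. All the
correction terms in \eqref{as-m}--\eqref{as-b} come from the Taylor expansions
of the sine and cosine of the tilt. No cases are distinguished, and we use
nothing beyond the basic theory of linear differential equations.

Several ingredients have precedents. When $\alpha=0$, the tilted tangent is the
direction of $s\m+2c_0\b$, which is the position vector of the self-similar
filament of \cite{GRV} and also the direction of the Darboux vector. Passing to
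a frame built on the Darboux vector is a classical operation due to Bilinski
(see \cite[Theorem 2.26]{Men}), and it is one step of Berry's adiabatic
iteration \cite{Berry}. When $\alpha>0$ our tilt is not towards the Darboux
vector. What we add is the observation that it still produces an exact
Serret--Frenet system, with a cancellation in the curvature that is uniform in
$\alpha$. Absorbing an oscillating term into a small correction of the unknown
is standard in asymptotic integration \cite{HL}. Integration by parts in the
frame equations is used for $\alpha=0$ by Banica and Vega, see for instance
\cite[Lemma 2.1]{BV}. Guti\'errez and de Laire themselves work directly with the
Serret--Frenet system in \cite{GdL3}, for backward self-similar solutions; there
the curvature grows and the remainders are not uniform as $\alpha\to0$. Finally,
Theorem~\ref{thm-c0} uses Hasimoto's parallel frame \cite{Has}, and
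Proposition~\ref{prop-jump} is the Tait--Kneser argument \cite{GTT} carried out
on the sphere.

The paper is arranged as follows. Section~\ref{sec-ss} checks that the profile
yields a solution. Section~\ref{sec-int} introduces the tilted frame and finds
its asymptotics. In Section~\ref{sec-proofs} we deduce Theorems~\ref{thm-asym}
and~\ref{thm-sol}, and then prove the three complements.

\section{Self-similar solutions of the LLG equation}\label{sec-ss}

The system \eqref{SF} is linear, with a smooth skew-symmetric matrix. Its
solution is therefore global, is a positively oriented orthonormal basis for
every $s$, and depends smoothly on $(s,c_0,\arccos\alpha)$.

The function $\m(s/\sqrt t)$ solves \eqref{LLG} if and only if
\begin{equation}\label{profile}
-\frac s2\,\m'=\beta\,\m\times\m''-\alpha\,\m\times(\m\times\m'').
\end{equation}
From \eqref{ctau} and \eqref{SF} we get
$\m''=-c^2\m-\frac{sc}2(\alpha\n-\beta\b)$, so that
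\[
\m\times\m''=-\frac{sc}2(\alpha\b+\beta\n),\qquad
\m\times(\m\times\m'')=\frac{sc}2(\alpha\n-\beta\b).
\]
Since $\alpha^2+\beta^2=1$, the right-hand side of \eqref{profile} equals
$-\frac{sc}2\n=-\frac s2\m'$, as required.

Next, let $S=\operatorname{diag}(1,-1,-1)$. As $c$ is even and $\tau$ is odd,
the triple $(S\m(-s),-S\n(-s),-S\b(-s))$ solves \eqref{SF} with the same initial
value as $(\m,\n,\b)$. By uniqueness,
\begin{equation}\label{sym}
\m(-s)=S\m(s),\qquad \n(-s)=-S\n(s),\qquad \b(-s)=-S\b(s).
\end{equation}

\section{Integration of the Serret--Frenet system}\label{sec-int}

\subsection{Reduction to a system with small curvature}

For $s>0$, define $r>0$ and $\theta\in(0,\pi/2)$ by
\[
r\cos\theta=\frac s2,\qquad r\sin\theta=c.
\]
Put $\w=\alpha\n+\beta\b$ and
\begin{equation}\label{frame}
\vM=\cos\theta\,\m+\sin\theta\,\w,\qquad
\vP=\cos\theta\,\w-\sin\theta\,\m,\qquad
\vQ=\alpha\b-\beta\n.
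\end{equation}
The triple $(\vM,\vP,\vQ)$ is obtained from $(\m,\n,\b)$ by two rotations, so it
is a positively oriented orthonormal basis.

\begin{lemma}\label{lem-tilt}
The frame \eqref{frame} satisfies
\begin{equation}\label{SF2}
\vM'=\kappa\,\vP,\qquad \vP'=-\kappa\,\vM+\beta r\,\vQ,\qquad
\vQ'=-\beta r\,\vP,\qquad\text{where}\quad
\kappa=\frac{c\,(2\alpha c^2-1)}{2r^2}.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $\w$ and $\vQ$, the system \eqref{SF} reads
\begin{equation}\label{mwQ}
\m'=\alpha c\,\w-\beta c\,\vQ,\qquad \w'=-\alpha c\,\m+\tau\,\vQ,\qquad
\vQ'=\beta c\,\m-\tau\,\w.
\end{equation}
Since $\beta c=\beta r\sin\theta$ and $\tau=\beta r\cos\theta$, we obtain
$\vQ'=-\beta r\vP$ and
\[
\vM'=(\theta'+\alpha c)\vP+(\tau\sin\theta-\beta c\cos\theta)\vQ
=(\theta'+\alpha c)\vP.
\]
The equation for $\vP$ follows from these two by orthonormality. Finally,
$r^2\theta'=(sc'-c)/2=-\alpha cs^2/4-c/2$ and $r^2=s^2/4+c^2$, whence
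$r^2(\theta'+\alpha c)=\alpha c^3-c/2$.
\end{proof}

\subsection{The reduced system. Asymptotics}

Let
\[
\Phi(s)=\beta\int_{s_0}^s r(x)\,dx,\qquad \eps(s)=\frac{c(s)}{s^3}.
\]
The substitution $\sigma=x^2/4$ shows that the phases in Theorem~\ref{thm-asym}
are $\phi_j=a_j+\Phi$.

\begin{prop}\label{prop-key}
There are $\vA^+\in\R^3$ and $\vZ\in\C^3$ such that
\begin{equation}\label{key}
\vM=\vA^++O(\eps),\qquad \vP+i\vQ=e^{-i\Phi}\vZ+O(\eps).
\end{equation}
The vectors $\vA^+$, $\Re\vZ$, $\Im\vZ$ are orthonormal and depend continuously
on $(c_0,\alpha)$.
\end{prop}

\begin{proof}
The function $\eps$ decreases to $0$, and
\[
|\eps'|=\frac c{s^2}\Big(\frac\alpha2+\frac3{s^2}\Big).
\]
We have $r\ge s/2$, $r=\frac s2(1+O(s^{-2}))$ and $\beta^2=1-\alpha^2$. Hence
both $-\kappa$ and $4\beta^2r\eps$ are of the form
$\frac{2c}{s^2}\big(1+O(\alpha+s^{-2})\big)$, and it follows that
\begin{equation}\label{delta}
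\delta:=\kappa+4\beta^2r\eps=O(\eps'),\qquad \eps\kappa=O(c/s^5)=O(\eps').
\end{equation}
By \eqref{SF2}, $\big(e^{i\Phi}(\vP+i\vQ)\big)'=-\kappa e^{i\Phi}\vM$. The
integration by parts is contained in the two identities
\begin{align*}
\big(\vM-4\beta\eps\,\vQ\big)'&=\delta\,\vP-4\beta\eps'\,\vQ,\\
\big(e^{i\Phi}(\vP+i\vQ+4i\beta\eps\,\vM)\big)'
&=e^{i\Phi}\big(-\delta\,\vM+4i\beta\eps'\,\vM+4i\beta\eps\kappa\,\vP\big).
\end{align*}
As $\vM,\vP,\vQ$ are unit vectors, both right-hand sides are $O(\eps')$ by
\eqref{delta}. Since $\int_s^\infty|\eps'|=\eps(s)$, the two differentiated
expressions have limits $\vA^+$ and $\vZ$ at infinity, and they differ from
these limits by $O(\eps)$. This gives \eqref{key}.

For each $s$, the vector $\vM$ and the real and imaginary parts of
$e^{i\Phi}(\vP+i\vQ)$ form an orthonormal basis that is continuous in
$(c_0,\alpha)$. By \eqref{key}, this basis tends to $(\vA^+,\Re\vZ,\Im\vZ)$ as
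$s\to\infty$, uniformly for $\alpha\in[0,1]$ and bounded $c_0$. The last
assertion follows.
\end{proof}

\section{Proof of the main results}\label{sec-proofs}

\subsection{The profile and the solution}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-asym}}]
Part (i) is \eqref{sym}. Let $\nu=\alpha+i\beta$, so that $|\nu|=1$. Inverting
\eqref{frame} gives
\[
\m=\cos\theta\,\vM-\sin\theta\,\vP,\qquad
\n+i\b=\nu\big(\sin\theta\,\vM+\cos\theta\,\vP+i\vQ\big).
\]
Since $\tan\theta=2c/s$, we have $\sin\theta=2c/s+O(\eps)$ and
$\cos\theta=1-2c^2/s^2+O(\eps)$. Inserting \eqref{key}, we find
\begin{align}
\m&=\vA^+-\frac{2c}s\Re(e^{-i\Phi}\vZ)-\frac{2c^2}{s^2}\vA^++O(c/s^3),
\label{m-Z}\\
\n+i\b&=\nu e^{-i\Phi}\vZ+\frac{2c}s\,\nu\vA^++O(c/s^2).\label{n-Z}
\end{align}
It remains to rename the constants. The matrix with columns $\vA^+$,
$\Re(\nu\vZ)$, $\Im(\nu\vZ)$ is orthogonal. Its rows are therefore unit vectors,
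which means that $|\nu Z_j|=B_j^+$. Choose $a_j\in[0,2\pi)$ with
$\nu Z_j=B_j^+(\sin a_j+i\cos a_j)$. Then
\[
\nu e^{-i\Phi}\vZ=\vB^+(\sin\vec\phi+i\cos\vec\phi),\qquad
\Re(e^{-i\Phi}\vZ)=\vB^+(\alpha\sin\vec\phi+\beta\cos\vec\phi).
\]
Thus \eqref{m-Z} is \eqref{as-m}, and the real and imaginary parts of
\eqref{n-Z} are \eqref{as-n} and \eqref{as-b}. Part (iii) follows from the last
assertion of Proposition~\ref{prop-key}, because
$\vB^+\sin\vec a+i\vB^+\cos\vec a=\nu\vZ$ and all the explicit terms in
\eqref{m-Z} and \eqref{n-Z} are continuous in $(c_0,\alpha)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-sol}}]
Part (i) was checked in Section~\ref{sec-ss}. By \eqref{sym} and \eqref{as-m},
\[
|\m(-s)-\vA^-|=|\m(s)-\vA^+|=O(e^{-\alpha s^2/4}/s),
\]
which proves (ii). By scaling and symmetry, the $p$-th power of the norm in
(iii) equals $2\sqrt t\int_0^\infty|\m-\vA^+|^p\,ds$. The integrand is bounded,
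so the estimate above shows that the integral is finite if $p>1$, and also if
$p=1$ and $\alpha>0$.
\end{proof}

\subsection{Dependence on the parameters}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-c0}}]
Let $\vN=e^{i\beta s^2/4}(\n+i\b)$ and $\nu=\alpha+i\beta$. By \eqref{SF},
$|\vN'|=c$ and $\m'=\Re(c_0e^{-\nu s^2/4}\vN)$. Therefore
\[
\Big|\vA^+-\vec e_1-\Re\Big(\vN(0)\int_0^\infty c_0e^{-\nu s^2/4}\,ds\Big)\Big|
\le\int_0^\infty c(s)\int_0^sc(\sigma)\,d\sigma\,ds=\frac{\pi c_0^2}{2\alpha}.
\]
To conclude, use $\vN(0)=\vec e_2+i\vec e_3$ and
$\int_0^\infty e^{-\nu s^2/4}\,ds=\sqrt{\pi/2}\,(\sqrt{1+\alpha}-i\sqrt{1-\alpha})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm-alpha}}]
Fix $c_0$ and write $\alpha=\cos\omega$, $\beta=\sin\omega$. Since $\vM(s)$
tends to $\vA^+$, it suffices to bound $\partial_\omega\vM(s)$ uniformly in
$s\ge1$ and $\omega\in[0,\pi/2]$.

Let $R\in SO(3)$ have columns $\vM,\vP,\vQ$. Then \eqref{SF2} says that $R'=RK$,
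where $K\vec x=(\beta r,0,\kappa)\times\vec x$. Hence
$L=(\partial_\omega R)R^T$ satisfies $L'=R(\partial_\omega K)R^T$, which is the
cross product with $\partial_\omega(\beta r)\vM+(\partial_\omega\kappa)\vQ$. As
$\partial_\omega\vM=L\vM$, we obtain
\begin{equation}\label{var}
\partial_\omega\vM(s)=L(1)\vM(s)
+\int_1^s\partial_\omega(\beta r)\,\vM(\sigma)\times\vM(s)\,d\sigma
+\Big(\int_1^s(\partial_\omega\kappa)\,\vQ\,d\sigma\Big)\times\vM(s).
\end{equation}
The first term is bounded, because $R(1)$ is smooth in $\omega\in[0,\pi/2]$.

We have $\partial_\omega c=\beta s^2c/4$ and
$\partial_\omega r=c\,\partial_\omega c/r=O(s)$, so
$\partial_\omega(\beta r)=O(s)$. By \eqref{key},
$|\vM(\sigma)\times\vM(s)|\le|\vM(\sigma)-\vM(s)|\le C\sigma^{-3}$ for
$1\le\sigma\le s$. Thus the second term in \eqref{var} is bounded.

For the third term, we compute
\[
\partial_\omega\kappa
=\frac{(6\alpha c^2-1)\,\partial_\omega c-2\beta c^3}{2r^2}
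-2\kappa\,\frac{\partial_\omega r}{r}
=-\frac{\beta c}2+O(\alpha c+s^{-2}).
\]
The first equation in \eqref{mwQ} then gives
$(\partial_\omega\kappa)\vQ=\frac12\m'+O(\alpha c+s^{-2})$. Since $|\m|=1$ and
$\int_0^\infty\alpha c\,ds=c_0\sqrt{\pi\alpha}$, the third term is bounded too.

This proves the Lipschitz estimate. The two stated inequalities follow from
$\pi/2-\omega\le\pi\alpha/2$ and $\omega\le\pi\sqrt{(1-\alpha)/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-jump}}]
For $s\ge0$, define $\rho\in(0,\pi/2]$ by
$\cot\rho=\tau/c=\beta se^{\alpha s^2/4}/(2c_0)$. Since $\beta>0$, we have
$\rho'<0$, and $\rho$ goes from $\pi/2$ to $0$. The centre
$\vec d=\cos\rho\,\m+\sin\rho\,\b$ of the osculating circle of $\m$ satisfies,
by \eqref{SF},
\[
\vec d\,'=\rho'\,(\cos\rho\,\b-\sin\rho\,\m).
\]
So $\vec d$ is a path on $\S^2$ of length $\pi/2$, which goes from
$\b(0)=\vec e_3$ to $\vA^+$. If $A_3^+\le0$, its endpoints are at spherical
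distance at least $\pi/2$, and so the path lies on a great circle. Then $\vec d$
and $\vec d\,'$ span a fixed plane, and $\n$, being a unit normal to that plane,
is constant. This contradicts $\n'\cdot\m=-c\neq0$.
\end{proof}

\end{document}
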